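\documentclass[10pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setenumerate{label={\rm(\alph*)}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathcal A}
\newcommand{\AM}{\mathcal{AM}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathrm N}
\newcommand{\AEA}{\text{\AE}_{\mathcal A}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
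\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Trace space of $\A$-measure fields]{On the trace space of symmetric stresses\\ and $\A$-measure fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divergence-measure fields, symmetric stress, normal trace, Arens-Eells space, Whitney extension, Bergman space}

\begin{abstract}
We determine the boundary traces of measure-valued fields $F$ for which $\A F$ is a measure, where $\A$ is any homogeneous constant-coefficient operator with surjective symbol. This includes the symmetric stresses of continuum mechanics. On the boundary of an arbitrary Borel set, every trace is an absolutely convergent sum of loads concentrated at no more than $N$ points each, where $N$ and the constant in the norm estimate depend only on $\A$. All such sums are attained on locally uniform domains precisely when the symbol is surjective over $\C$. For plane stresses three points suffice, and the Jordan domains that carry every load are exactly the quasidisks. We deduce that every extension domain has a linear extension operator. We also obtain an atomic decomposition and a bounded projection for the $\mathrm L^1$-solutions of a determined elliptic system on an arbitrary open set.
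\end{abstract}

\maketitle

\section{Introduction}

Which loads on the boundary of a body can be carried by a stress of finite mass? For a smooth vector field $F$ on a smooth domain $U\subset\R^n$, the load is the normal component $F\cdot\nu$. When $F$ and $\dv F$ are only measures, it is defined as a distribution through the Gauss-Green formula \cite{CF,Sil,CIT}. \textsc{\v Silhav\'y} \cite{Sil} showed that this distribution acts on Lipschitz functions on $\partial U$, although it need not be a measure. \textsc{Irving} \cite{Irv} then proved that it lies in the Arens-Eells space $\text{\AE}(\partial U)$, and that this whole space is attained if $U$ is locally uniformly quasiconvex. In concrete terms, the traces are the absolutely convergent sums of point sources $a\delta_x$ and dipoles $a(\delta_x-\delta_y)$ on $\partial U$.

A Cauchy stress, however, is a \emph{symmetric} matrix field, and applying \cite{Irv} to each row gives only a necessary condition on the load. Consider two opposite forces of size $1/\eps$ in the plane, applied at the ends of a segment of length $\eps$ and perpendicular to it. Their Arens-Eells norm stays bounded as $\eps\to0$. Yet testing against a cut-off of the displacement $x^\perp\log|x|$, which has bounded strain, shows that a symmetric stress carrying them has norm at least $c\log(1/\eps)$. Thus the trace space is a different one. The methods of \cite{Irv}, which rest on Smirnov's decomposition into curves and on the extension of Lipschitz functions, do not identify it. We refer to \cite{BGS} for the related difficulties in Michell's truss problem.

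Here we solve the problem for symmetric stresses, and at the same time for a large class of operators of any order. Let $n\ge2$ and $m\geq 1$, let $V,W$ be finite-dimensional Euclidean spaces, and let
\[
\A=\sum_{|\alpha|=m}A_\alpha\partial^\alpha,\qquad \A^*=(-1)^m\sum_{|\alpha|=m}A_\alpha^{\top}\partial^\alpha,\qquad A[\xi]=\sum_{|\alpha|=m}A_\alpha\xi^\alpha,
\]
with linear maps $A_\alpha\colon V\to W$. Our standing assumption is that
\begin{equation}\label{S}\tag{$\mathrm S$}
A[\xi]\colon V\to W\ \text{ is surjective for all }\xi\in\R^n\setminus\{0\}.
\end{equation}
We will also consider the stronger condition
\begin{equation}\label{SC}\tag{$\mathrm S_\C$}
A[\zeta]\colon V\otimes\C\to W\otimes\C\ \text{ is surjective for all }\zeta\in\C^n\setminus\{0\}.
\end{equation}
Condition \eqref{SC} holds for the divergence of vector fields, of symmetric matrix fields and, if $n\ge3$, of trace-free symmetric matrix fields. It also holds for the operator $\dv\dv$ of plate theory. The Laplacian and the Cauchy-Riemann operator satisfy \eqref{S} but not \eqref{SC}.

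For $\Omega\subset\R^n$ open, let $\AM(\Omega)$ be the space of \emph{$\A$-measure fields}: finite $V$-valued measures $F$ on $\Omega$ such that $\A F$ is a finite measure. Its norm is $|F|(\Omega)+|\A F|(\Omega)$. The \emph{trace} of $F$ on the boundary of a Borel set $E\subset\Omega$ is the distribution
\begin{equation}\label{eq:trace}
\langle \N_E(F),u\rangle=\int_E\A^*u\cdot\dd F-\int_Eu\cdot\dd(\A F),\qquad u\in\D:=\mathrm C^\infty_{\mathrm c}(\R^n;W).
\end{equation}
For $\A=\dv$ this is the normal trace of \cite{Irv}.

\subsection{Main results}

For a $W$-valued distribution $T$ on $\R^n$ we set
\[
\|T\|=\sup\{\langle T,u\rangle: u\in\D,\ |u|\le1,\ |\A^*u|\le1\}.
\]

\begin{defn}
A \emph{molecule} on a closed set $K\subset\R^n$ is a distribution
\[
\sum_{x\in S}\sum_{|\alpha|<m}w_{x,\alpha}\,\partial^\alpha\delta_x,\qquad S\subset K\text{ finite},\quad w_{x,\alpha}\in W.
\]
It is an \emph{$N$-molecule} if $\#S\le N$. The \emph{Arens-Eells space of $\A$}, denoted $\AEA(K)$, is the closure of the molecules on $K$ in the norm $\|\cdot\|$.
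\end{defn}

For the divergence of vector fields this is the space $\text{\AE}(K)$. For stresses, an $N$-molecule is a system of at most $N$ point forces. Our principal result says that a bounded number of points always takes over the role of the dipole, however irregular the boundary is.

\begin{thm}\label{thm:main}
There are constants $N$ and $C$, depending only on $\A$, with the following property. For every $F\in\AM(\Omega)$ and every Borel set $E\subset\Omega$, there are $N$-molecules $T_j$ on $\partial E$ such that
\begin{equation}\label{eq:main}
\N_E(F)=\sum_{j}T_j,\qquad \sum_j\|T_j\|\le C\|\N_E(F)\|\le C\|F\|_{\AM(\Omega)}.
\end{equation}
In particular $\N_E(F)\in\AEA(\partial E)$.
\end{thm}

For open sets there is also a decomposition which depends linearly on $F$ (Theorem~\ref{thm:linear}). For first-order operators the hypothesis \eqref{S} cannot be weakened (Remark~\ref{rem:nec}). Next we ask whether all of $\AEA(\partial U)$ is attained. We use the domains of \textsc{Jones} \cite{Jon}, which include bounded Lipschitz domains and the Koch snowflake.

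\begin{defn}\label{def:unif}
An open set $U\subset\R^n$ is \emph{locally uniform} if there are $\eps,\delta\in(0,1]$ such that each component of $U$ has diameter at least $\delta$, and any $a,b\in U$ with $|a-b|<\delta$ are joined by a curve in $U$ of length at most $|a-b|/\eps$ whose points $y$ satisfy $\dist(y,\partial U)\ge\eps\min\{|y-a|,|y-b|\}$.
\end{defn}

\begin{thm}\label{thm:onto}
The following are equivalent.
\begin{enumerate}
\item The operator $\A$ satisfies \eqref{SC}.
\item For every locally uniform $U$, the trace $\N_U\colon\AM(U)\to\AEA(\partial U)$ is surjective.
\item For some non-empty bounded open set $U$, every $w\delta_x$ with $w\in W$ and $x\in\partial U$ lies in the image of $\N_U$.
\end{enumerate}
In this case, each $T$ in (b) is the trace of a field $F$ with $\|F\|_{\mathrm L^1(U)}+\|\A F\|_{\mathrm L^1(U)}\le C(\A,\eps,\delta)\|T\|$.
\end{thm}

This is a counterpart of the theorem of \textsc{Breit, Diening \& Gmeineder} \cite{BDG}, by which a first-order operator has traces in $\mathrm L^1(\partial U)$ exactly when its complex symbol is \emph{injective}.

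For plane stresses we find explicit generators and the sharp condition on a Jordan domain. Identify $\R^2$ with $\C$, and for $y,y'\ne x$ write
\[
u[x,y]=\frac{u(x)-u(y)}{x-y},\qquad L(x,y,y')=1+\Big|\log\frac{|x-y|}{|x-y'|}\Big|.
\]
The \emph{elementary loads} on $K$ are the following functionals of $u$, where $x,y,y'\in K$ and $|w|=1$:
\[
w\cdot u(x),\qquad \re u[x,y],\qquad \frac{\im u[x,y]}{1+|\log|x-y||},\qquad \frac{\im(u[x,y]-u[x,y'])}{L(x,y,y')}.
\]
We call them \emph{forces}, \emph{bars}, \emph{couples} and \emph{hinges} respectively.

\begin{thm}\label{thm:plane}
Let $\A$ be the divergence of symmetric $2\times2$ matrix fields.
\begin{enumerate}
\item For every closed $K\subset\R^2$, the space $\AEA(K)$ consists of the sums $T=\sum_jc_jT_j$ of elementary loads on $K$ with $(c_j)\in\ell^1$. The norm $\|T\|$ is comparable to $\inf\sum_j|c_j|$, with absolute constants. The least admissible $N$ in Theorem~\ref{thm:main} is $3$.
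\item For a bounded Jordan domain $U$, the trace $\N_U\colon\AM(U)\to\AEA(\partial U)$ is surjective if and only if $U$ is a quasidisk.
\end{enumerate}
\end{thm}

So the quasiconvexity condition of \cite{Irv} does not suffice for stresses. We give two applications of the linear decomposition. The first concerns extension.

\begin{thm}\label{thm:ext}
Let $N$ be as in Theorem~\ref{thm:linear}. For any open set $U\subset\R^n$ the following are equivalent.
\begin{enumerate}
\item Every field in $\AM(U)$ is the restriction of a field in $\AM(\R^n)$.
\item There is $C_0$ such that every $N$-molecule $T$ on $\partial U$ equals $\A G+g$ for measures $G,g$ supported in $\R^n\setminus U$ with $|G|(\R^n)+|g|(\R^n)\le C_0\|T\|$.
\item There is a bounded \emph{linear} extension operator $\AM(U)\to\AM(\R^n)$.
\end{enumerate}
These hold if $\A$ satisfies \eqref{SC} and $\R^n\setminus\overline U$ is locally uniform with boundary $\partial U$. The operator can then be chosen to map $\mathrm L^1$-fields to $\mathrm L^1$-fields.
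\end{thm}

In particular the operator of \cite[Thm.~1.5]{Irv} can be replaced by a linear one. For divergence-free vector fields on Lipschitz domains, linear extensions were constructed by \textsc{Gmeineder \& Schiffer} \cite{GS}.

The second application concerns determined systems, for which the trace determines the solution. Let $\mathrm B^1(U)=\{F\in\mathrm L^1(U;V):\A F=0\}$ be the associated Bergman space.

\begin{thm}\label{thm:berg}
Suppose that $\dim V=\dim W$, and let $U\subset\R^n$ be any open set. There are unit vectors $G_j\in\mathrm L^1(\R^n;V)$, with each $\A G_j$ an $N$-molecule on $\partial U$, and linear functionals $c_j$ on $\mathrm L^1(U;V)$ with $\sum_j|c_j(F)|\le C\|F\|_{\mathrm L^1(U)}$, such that
\[
\one_UF=\sum_jc_j(F)\,G_j\qquad\text{for all }F\in\mathrm B^1(U).
\]
Here $N$ and $C$ depend only on $\A$. Consequently there is a projection of $\mathrm L^1(U;V)$ onto $\mathrm B^1(U)$ of norm at most $C$, and $\mathrm B^1(U)$ is finite-dimensional or isomorphic to $\ell^1$.
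\end{thm}

For holomorphic and for harmonic functions, the \emph{density} of such potentials is due to \textsc{Ahlfors} and \textsc{Bers} \cite{Ahl2,Ber} and to \textsc{Sakai} \cite{Sak}. Atomic decompositions on model domains go back to \textsc{Coifman \& Rochberg} \cite{CR}. For holomorphic functions of one variable, the projection and the isomorphism with $\ell^1$ are known through uniformisation, see \cite{Fle}. As far as we know, Theorem~\ref{thm:berg} is new already for harmonic functions on general domains. In the holomorphic case we also obtain a decomposition with three poles per term (Corollary~\ref{cor:bers}).

The proofs rest on a Whitney extension operator for the maps $u$ with $\A^*u\in\mathrm L^\infty$. The derivatives of order $m$ of such a map may be unbounded. Their uncontrolled part, which in elasticity is the infinitesimal rotation, is a Lipschitz function of position and scale in the hyperbolic metric, and it has to be selected from the boundary data. This use of Lipschitz selections is due to \textsc{Shvartsman} \cite{Shv1,Shv2} and \textsc{Brudnyi \& Shvartsman} \cite{BS1,BS2}, who developed it for Zygmund classes. We adapt it to elliptic systems, in a form in which each value of the extension uses boundedly many points. Each Whitney cube then contributes one molecule to the trace. No decomposition into curves is needed.

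\textbf{Organisation}: In \S\ref{sec:prelim} we collect elliptic estimates, the duality for $\AEA(\R^n)$ and two selection lemmas, which are proved in Appendix~\ref{sec:app}. The Whitney operator is constructed in \S\ref{sec:whitney}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:decomp}. Theorems~\ref{thm:onto}--\ref{thm:berg} are proved in the four parts of \S\ref{sec:image}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation}: Unless stated otherwise, $C$ and $N$ depend only on $\A$. Fields on a subset of $\R^n$ are extended by zero when multiplied by its indicator function. For $U$ open we put
\[
X(U)=\{u\in\mathrm L^\infty(U;W):\A^*u\in\mathrm L^\infty\},\qquad \|u\|_{X(U)}=\max\{\|u\|_\infty,\|\A^*u\|_\infty\},
\]
and $X=X(\R^n)$. If $u$ is of class $\mathrm C^{m-1}$, then $J_xu$ is its Taylor polynomial of degree $m-1$ at $x$, and
\[
|u|_{y,t}=\max_{|\alpha|<m}t^{|\alpha|-m}|\partial^\alpha u(y)|.
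\]
Let $\K$ be the space of homogeneous $W$-valued polynomials $h$ of degree $m$ with $\A^*h=0$, equipped with a Euclidean norm, and write $h_x=h(\cdot-x)$. For stresses, $\K$ consists of the infinitesimal rotations.

Let $\HH=\R^n\times(0,\infty)$ carry the hyperbolic distance $\rho$. For $z=(x,t)$ and $z'=(x',t')$ we have
\begin{equation}\label{eq:hyp}
\log\frac{\max\{t,t',|x-x'|\}}{\min\{t,t'\}}\le\rho(z,z')\le\Big|\log\frac t{t'}\Big|+\frac{|x-x'|}{\max\{t,t'\}}.
\end{equation}
Lipschitz constants of maps on $\HH$ always refer to $\rho$.

\subsection{Elliptic estimates}

\begin{lem}\label{lem:ell}
Each $u\in X$ is of class $\mathrm C^{m-1}$, with $|u|_{x,1}\le C\|u\|_X$ for all $x$. Moreover there is $H\colon\HH\to\K$ such that $|H(x,1)|\le C\|u\|_\infty$ for all $x$, and
\begin{equation}\label{eq:ell}
\Lip(H)\le C\|\A^*u\|_\infty,\qquad |u-J_xu-H(x,t)_x|_{y,t}\le C\|\A^*u\|_\infty\quad\text{if }|x-y|\le t.
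\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=\|\A^*u\|_\infty$. Fix a real, even Schwartz function $\eta$ whose Fourier transform has compact support and equals $1$ near $0$. Let $\eta_t=t^{-n}\eta(\cdot/t)$ and $u_t=u*\eta_t$. Then $t\partial_tu_t=u*\psi_t$, where $\hat\psi$ is supported in an annulus. By \eqref{S}, the symbol of $\A^*$ has a left inverse which is smooth away from $0$ and homogeneous of degree $-m$. Hence $t\partial_tu_t=t^m\Psi_t*\A^*u$ for a matrix-valued Schwartz function $\Psi$, and so
\[
|\partial_t\nabla^ju_t|\le C_j\lambda t^{m-j-1}\qquad\text{for all }j\ge0.
\]
We integrate this from $0$ if $j<m$, and from $\infty$ if $j=m+1$, using that $u$ is bounded. This gives $u\in\mathrm C^{m-1}$ and
\begin{equation}\label{eq:moll}
|\nabla^j(u-u_t)|\le C\lambda t^{m-j}\quad(j<m),\qquad |\nabla^{m+1}u_t|+|\partial_t\nabla^mu_t|\le C\lambda/t.
\end{equation}
Taking $t=1$ bounds $|u|_{x,1}$.

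Let $\tilde H(x,t)$ be the homogeneous polynomial $y\mapsto\sum_{|\alpha|=m}\partial^\alpha u_t(x)y^\alpha/\alpha!$. By \eqref{eq:moll} and Taylor's theorem, $\tilde H$ satisfies all the estimates claimed for $H$. Also $\A^*\tilde H(x,t)$ is the constant $(\A^*u*\eta_t)(x)$, so $\tilde H(x,t)$ lies within $C\lambda$ of $\K$. We let $H$ be the orthogonal projection of $\tilde H$ onto $\K$.
\end{proof}

\subsection{Duality}

By the Hahn-Banach and Riesz theorems,
\begin{equation}\label{eq:HB}
\|T\|=\min\{|G|(\R^n)+|g|(\R^n):T=\A G+g,\ G\text{ and }g\text{ measures}\}
\end{equation}
whenever either side is finite. In particular $\|\N_E(F)\|\le\|F\|_{\AM(\Omega)}$. The next lemma is well known for $\A=\dv$, see for instance \cite{CKK}.

\begin{lem}\label{lem:dual}
We have $\AEA(\R^n)=\{\A G+g:G,g\in\mathrm L^1(\R^n)\}$, and on this space $\|T\|$ is the infimum of $\|G\|_1+\|g\|_1$ over such representations. Its dual is isometric to $X$ under the pairing
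\[
\langle\A G+g,u\rangle=\int\A^*u\cdot G+u\cdot g\dd x.
\]
It contains $\partial^\alpha\mu$ for each finite $W$-valued measure $\mu$ and $|\alpha|<m$, and $\langle\partial^\alpha\mu,u\rangle=(-1)^{|\alpha|}\int\partial^\alpha u\cdot\dd\mu$.
\end{lem}

\begin{proof}
Given $u\in X$, mollify it at scale $1/k$ and multiply by a cut-off at scale $k$. By Lemma~\ref{lem:ell}, the resulting $u_k\in\D$ satisfy $\limsup_k\|u_k\|_X\le\|u\|_X$. Moreover $\A^*u_k\to\A^*u$ almost everywhere, and $\partial^\alpha u_k\to\partial^\alpha u$ boundedly and pointwise for $|\alpha|<m$. Hence the pairing is well defined on $Y=\{\A G+g:G,g\in\mathrm L^1\}$.

Give $Y$ the quotient norm from $\mathrm L^1\times\mathrm L^1$. A functional on $Y$ is a pair $(\Phi,u)\in\mathrm L^\infty\times\mathrm L^\infty$ which annihilates $(G,-\A G)$ for all test fields $G$, so that $\Phi=\A^*u$. Thus $Y^*=X$ isometrically, and the approximation above shows that the quotient norm equals $\|\cdot\|$.

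By \eqref{eq:moll}, the $\mathrm L^1$-functions $\partial^\alpha\mu*\eta_t$ converge to $\partial^\alpha\mu$ in norm as $t\to0$, so $\partial^\alpha\mu\in Y$. The formula for the pairing follows by using $u_k$. Finally, the molecules separate the points of $X$, so they are dense in $Y$.
\end{proof}

\subsection{Lipschitz selections}

Consider a linear map which sends a family of data $(a_i)_{i\in I}$ to a function $H_a$ on $\HH$. We say it has \emph{depth} at most $N$ if, for each $z\in\HH$, the value $H_a(z)$ depends on at most $N$ of the $a_i$. In the following lemmas $I$ is an arbitrary set, and the constants depend only on $n$ and $\dim\K$.

\begin{lem}\label{lem:smooth}
Let $z_i\in\HH$ and $r_i\ge1$ for $i\in I$. There is a linear map $p\mapsto H_p$ of depth at most $N$, from $\K^I$ to functions $\HH\to\K$, with the following property. If $|p_i-p_j|\le\lambda(r_i+r_j+\rho(z_i,z_j))$ for all $i,j$, then $\Lip(H_p)\le C\lambda$ and $|H_p(z_i)-p_i|\le C\lambda r_i$ for all $i$.
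\end{lem}

\begin{lem}\label{lem:select}
Let $z_i\in\HH$ and $v_i\in\K$ with $|v_i|\le1$ for $i\in I$. Call $H\colon\HH\to\K$ a \emph{$\lambda$-solution} for $a\in\R^I$ if
\[
\Lip(H)\le\lambda\qquad\text{and}\qquad|v_i\cdot H(z_i)-a_i|\le\lambda\quad\text{for all }i\in I.
\]
There is a linear map $a\mapsto H_a$ of depth at most $N$ such that $H_a$ is a $C\lambda$-solution for $a$ whenever a $\lambda$-solution exists.
\end{lem}

These are variants of results in \cite{LS} and in \cite{Shv2,BS1} respectively. Since we need linearity and bounded depth together, we prove them in Appendix~\ref{sec:app}.

\section{Decomposition of the trace}

\subsection{A Whitney operator of bounded depth}\label{sec:whitney}

Let $K\subset\R^n$ be closed and non-empty, and put $O=\R^n\setminus K$ and $d=\dist(\cdot,K)$. We partition $O$ into half-open Whitney cubes $Q$, with partition of unity $(\theta_Q)$, as in \cite[Ch.~VI]{Ste}. Thus $r_Q:=\diam Q$ is comparable to $d$ on $\spt\theta_Q$, and $|\nabla^j\theta_Q|\le C_jr_Q^{-j}$. Near $\overline Q$, the function $\theta_{Q'}$ vanishes unless $Q'$ is one of the boundedly many cubes touching $Q$, and these satisfy $r_Q/4\le r_{Q'}\le4r_Q$.

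Choose $x_Q\in K$ nearest to $Q$ and set $z_Q=(x_Q,r_Q)\in\HH$. By \eqref{eq:hyp}, we have $\rho((y,d(y)),z_Q)\le C$ for $y\in\spt\theta_Q$, and $\rho(z_Q,z_{Q'})\le C$ for touching cubes.

\begin{defn}\label{def:comp}
A \emph{jet} on $K$ is a family $J=(J_x)_{x\in K}$ of $W$-valued polynomials of degree less than $m$. A map $H\colon\HH\to\K$ is \emph{$\lambda$-compatible} with $J$ if $\Lip(H)\le\lambda$ and
\begin{equation}\label{eq:comp}
|J_y-J_x-H(x,t)_x|_{y,t}\le\lambda\qquad\text{for all }x,y\in K\text{ with }t=|x-y|>0.
\end{equation}
It is \emph{strongly $\lambda$-compatible} if in addition $|J_x|_{x,1}\le\lambda$ and $|H(x,1)|\le\lambda$ for all $x\in K$.
\end{defn}

Molecules on $K$ act on jets in the obvious way. Given $J$ and $H$, we define on $O$
\begin{equation}\label{eq:v}
P_Q=J_{x_Q}+H(z_Q)_{x_Q},\qquad v_0=\sum_Q\theta_QP_Q,\qquad v_1=\sum_{r_Q\le1}\theta_QP_Q.
\end{equation}
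Note that $\A^*P_Q=0$.

\begin{lem}\label{lem:glue}
Let $H$ be $\lambda$-compatible with $J$.
\begin{enumerate}
\item We have $|\A^*v_0|\le C\lambda$ in $O$.
\item If $K$ is finite, then $v_0$ and $v_1$ extend to maps in $\mathrm C^{m-1}\cap\mathrm W^{m,1}_{\mathrm{loc}}(\R^n)$ with Taylor polynomial $J_x$ at each $x\in K$.
\item If $H$ is strongly $\lambda$-compatible, then $|v_1|+|\A^*v_1|\le C\lambda$ in $O$, and $|\langle T,J\rangle|\le C\lambda\|T\|$ for every molecule $T$ on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), let $Q'$ touch $Q$. Write $x=x_Q$, $y=x_{Q'}$, $r=r_Q$ and $t=|x-y|\le Cr$. The part of degree $m$ of $P_{Q'}-P_Q$ is $H(z_{Q'})-H(z_Q)$, which has norm at most $C\lambda$. The derivatives of $P_{Q'}-P_Q$ of order $j<m$ at $y$ are those of $J_y-J_x-H(x,r)_x$. They vanish if $t=0$. Otherwise, by \eqref{eq:comp} and since $|H(x,r)-H(x,t)|\le\lambda|\log(r/t)|$, they are bounded by
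\[
C\lambda t^{m-j}(1+|\log(r/t)|)\le C\lambda r^{m-j}.
\]
Therefore $|\nabla^j(P_{Q'}-P_Q)|\le C\lambda r^{m-j}$ on $Q$ for $0\le j\le m$. As $\A^*v_0=\sum_{Q'}\A^*(\theta_{Q'}(P_{Q'}-P_Q))$ on $Q$, this proves (a).

For (b), all cubes close to $x\in K$ have $x_Q=x$. Hence $v_i-J_x=\sum_Q\theta_QH(z_Q)_x$ near $x$, and its derivatives of order $j\le m$ are $O(d^{m-j}|\log d|)$.

For (c), if $r_Q\le1$ then $|H(z_Q)|\le\lambda(1+|\log r_Q|)$, and so $|P_Q|\le C\lambda$ on $\spt\theta_Q$. This bounds $v_1$. Near cubes with $r_Q\le1/4$ we have $v_1=v_0$, and (a) applies. Near the other cubes only terms with $1/16<r_{Q'}\le1$ occur, and their derivatives up to order $m$ are at most $C\lambda$. For the last claim we may replace $K$ by the finite set $\spt T$. Then $\|v_1\|_X\le C\lambda$ by (b), and $\langle T,J\rangle=\langle T,v_1\rangle$, so Lemma~\ref{lem:dual} applies.
\end{proof}

We measure the logarithmic loss, both near $K$ and near infinity, by the weight
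\[
\omega(y)=1+\rho\big((y,d(y)),(0,1)\big),\qquad y\in O.
\]
Call $w\in\mathrm C^{m-1}(O;W)$ \emph{negligible} if $\A^*w\in\mathrm L^\infty(O)$ and $\sup_{y\in O}|w|_{y,d(y)}/\omega(y)<\infty$.

\begin{prop}\label{prop:whitney}
There are linear maps $\W_0,\W_1\colon\D\to\mathrm C^\infty(O;W)$ and sets $S_Q\subset K$ with $\#S_Q\le N$ such that, for all $u\in\D$ and $i=0,1$:
\begin{enumerate}
\item near $\overline Q$, the map $\W_iu$ depends only on $(J_xu)_{x\in S_Q}$;
\item $|\A^*\W_0u|\le C\|\A^*u\|_\infty$ and $|\W_1u|+|\A^*\W_1u|\le C\|u\|_X$ in $O$;
\item $u-\W_iu$ is negligible.
\end{enumerate}
\end{prop}

\begin{proof}
Take $J_x=J_xu$. For $h\in\K$ and $t=|x-y|$ we have $t^{|\alpha|-m}\partial^\alpha h_x(y)=(\partial^\alpha h)((y-x)/t)$, which is a linear function of $h$ of norm at most $C$. Hence, written in components and up to a constant factor, the conditions \eqref{eq:comp} have the form considered in Lemma~\ref{lem:select}. The points $z_i$ and vectors $v_i$ do not depend on $u$, and each $a_i$ is a linear function of a pair $(J_xu,J_yu)$.

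By Lemma~\ref{lem:ell}, a $C\|\A^*u\|_\infty$-solution exists. So Lemma~\ref{lem:select} gives a $C\|\A^*u\|_\infty$-compatible map $H$ which is linear in $u$, and each of whose values depends on $J_xu$ for boundedly many $x\in K$. We set $\W_0u=v_0$.

For $\W_1$ we add to the system the components of the conditions $|H(x,1)|\le\lambda$, $x\in K$. The same two lemmas now give a strongly $C\|u\|_X$-compatible map $H$, and we set $\W_1u=v_1$. Then (a) follows from \eqref{eq:v}, and (b) from Lemma~\ref{lem:glue}.

For (c), let $y\in\spt\theta_Q$. By Taylor's theorem,
\[
|u-P_Q|_{y,r_Q}\le C(\|\nabla^mu\|_\infty+|H(z_Q)|)\le M\omega(y),
\]
where $M$ is independent of $Q$ and $y$. If $r_Q>1$ we also have $|u|_{y,r_Q}\le C\|u\|_X$. Now (c) follows from \eqref{eq:v} and the Leibniz rule.
\end{proof}

Negligible maps can be cut off with no loss, by a version of the mollifier of \textsc{Ahlfors} \cite{Ahl2}.

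\begin{lem}\label{lem:cut}
There are $\chi_k\in\mathrm C_{\mathrm c}^\infty(O;[0,1])$, equal to $1$ on any given compact subset of $O$ for large $k$, such that $\sup_k\|\A^*(\chi_kw)\|_\infty<\infty$ for every negligible $w$.
\end{lem}

\begin{proof}
Let $\tilde\omega=\sum_Q\theta_Q\,(1+\rho(z_Q,(0,1)))$. Then $|\tilde\omega-\omega|\le C$ and $|\nabla^j\tilde\omega|\le Cd^{-j}$ for $1\le j\le m$. By \eqref{eq:hyp}, the sublevel sets of $\tilde\omega$ are compact subsets of $O$. Put $\chi_k=\varphi(\tilde\omega/k)$, where $\varphi\colon\R\to[0,1]$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. For $1\le j\le m$ we have $|\nabla^j\chi_k|\le Ck^{-1}d^{-j}$, while $|\nabla^{m-j}w|\le Mkd^{j}$ on $\spt\chi_k$, with $M$ independent of $k$. The Leibniz rule gives the claim.
\end{proof}

\subsection{Applications to the trace}\label{sec:decomp}

We start with open sets.

\begin{thm}\label{thm:linear}
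Let $\varnothing\ne U\subsetneq\R^n$ be open. For each Whitney cube $Q\subset U$ there are a set $S_Q\subset\partial U$ with $\#S_Q\le N$, and a linear map $M_Q$ from $\AM(U)$ to the molecules on $S_Q$, such that
\[
\N_U(F)=\sum_{Q\subset U}M_Q(F),\qquad\|M_Q(F)\|\le C\big(|F|(Q)+|\A F|(Q)\big)\qquad\text{for all }F\in\AM(U).
\]
\end{thm}

\begin{proof}
Take $K=\partial U$, so that $U$ is a union of components of $O$. Define
\[
\langle M_Q(F),u\rangle=\int_Q\A^*\W_1u\cdot\dd F-\int_Q\W_1u\cdot\dd(\A F),\qquad u\in\D.
\]
By Proposition~\ref{prop:whitney}(a) and (b), this is a molecule on $S_Q$ with the stated bound. The map $w=u-\W_1u$ is smooth, bounded and negligible. The restriction of $\chi_kw$ to $U$ is a test function on $U$, so
\[
\int_U\A^*(\chi_kw)\cdot\dd F=\int_U\chi_kw\cdot\dd(\A F).
\]
By Lemma~\ref{lem:cut} and dominated convergence, this identity also holds without $\chi_k$. That is, $\langle\N_U(F),u\rangle=\sum_Q\langle M_Q(F),u\rangle$.
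\end{proof}

We can now describe $\AEA(K)$ for every closed set $K$.

\begin{thm}\label{thm:synth}
For a closed set $K\subset\R^n$ and a distribution $T$, the following are equivalent.
\begin{enumerate}
\item $\spt T\subset K$, and $T=\A G+g$ for some $G,g\in\mathrm L^1(\R^n)$.
\item $T\in\AEA(K)$.
\item $T=\sum_jT_j$ for $N$-molecules $T_j$ on $K$ with $\sum_j\|T_j\|<\infty$.
\end{enumerate}
In (c) one can arrange that $\sum_j\|T_j\|\le C\|T\|$.
\end{thm}

\begin{proof}
We may assume $K\neq\varnothing$. By Lemma~\ref{lem:dual}, (c) implies (a).

Assume (a). To prove (b) it suffices, by Lemma~\ref{lem:dual} and the Hahn-Banach theorem, to show that $\langle T,u\rangle=0$ whenever $u\in X$ and $J_xu=0$ for all $x\in K$. Given $y\in O$, apply \eqref{eq:ell} with $t=d(y)$ and a point $x\in K$ nearest to $y$. This gives $|u|_{y,d(y)}\le C(\|u\|_X+|H(x,t)|)$, so $u|_O$ is negligible.

By Lemma~\ref{lem:cut}, the sequence $(\chi_ku)$ is bounded in $X$. It converges to $u$ at every point of $\R^n$, since $u=0$ on $K$. Therefore $\chi_ku\to u$ and $\A^*(\chi_ku)\to\A^*u$ weakly${}^*$ in $\mathrm L^\infty$, and so $\langle T,u\rangle=\lim_k\langle T,\chi_ku\rangle$. Each term vanishes, as we see by mollifying, because $\chi_ku$ has compact support in $O$.

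Assume (b). Suppose first that $T\ne0$ is a molecule, with support $S$. Write $T=\A G+g$ with $\|G\|_1+\|g\|_1\le2\|T\|$. On $U=\R^n\setminus S$ we have $\A G=-g$, and $\N_U(G)=T$ because $S$ is a null set. Theorem~\ref{thm:linear} now gives (c), together with the estimate. A general $T\in\AEA(K)$ is a sum of molecules on $K$ whose norms add up to at most $2\|T\|$, and we decompose each of these.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We verify Theorem~\ref{thm:synth}(a) for $\N_E(F)=\A(\one_EF)-\one_E\A F$ and $K=\partial E$. By \eqref{eq:trace}, this distribution vanishes in the interior of $E$ and outside $\overline E$, so it is supported on $\partial E$.

For $\psi\in\mathrm C^\infty_{\mathrm c}(\Omega)$ and $u\in\D$ we have
\[
\langle\A(\psi F),u\rangle=\int\psi u\cdot\dd(\A F)-\int[\A^*,\psi]u\cdot\dd F,
\]
and the commutator has order less than $m$. So $\A(\psi F)$ is a sum of derivatives of finite measures of order less than $m$, and it lies in $\AEA(\R^n)$ by Lemma~\ref{lem:dual}. Now let $\psi\to\one_E$ in $\mathrm L^1(|F|)$. By \eqref{eq:HB}, $\A(\psi F)\to\A(\one_EF)$ in norm. Hence $\N_E(F)\in\AEA(\R^n)$, and Lemma~\ref{lem:dual} provides $G$ and $g$.
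\end{proof}

The dual statement is a finiteness principle. For displacements of bounded strain it is a substitute for the theorems of McShane and Kirszbraun.

\begin{cor}
Let $J$ be a jet on a closed set $K$. Suppose that on each subset of $K$ with at most $N$ points, $J$ is the jet of some $u\in X$ with $\|u\|_X\le1$. Then $J$ is the jet on $K$ of some $u\in X$ with $\|u\|_X\le C$.
\end{cor}

\begin{proof}
Let $T$ be a molecule on $K$. Theorem~\ref{thm:synth}, applied on the finite set $\spt T$, gives $|\langle T,J\rangle|\le C\|T\|$. We conclude by the Hahn-Banach theorem and Lemma~\ref{lem:dual}.
\end{proof}

\begin{rem}\label{rem:nec}
Let $m=1$, and suppose that the images of the $A[\xi]$ span $W$, as we may by shrinking $W$. Then \eqref{S} is necessary for Theorem~\ref{thm:main}. Indeed, suppose $A[\xi]^\top w=0$ with $\xi\ne0$ and $w\ne0$. Let $E$ be a ball, and let $\chi$ be a cut-off equal to $1$ near $\overline E$. The maps $u=w\chi(x)\varphi(\xi\cdot x)$, with $\varphi\colon\R\to[0,1]$ smooth, are uniformly bounded in $X$. Choose a test field $F$ with $\int_{\partial E}w\cdot A[\nu]F\dd\mathcal H^{n-1}=1$, where $\nu$ is the inner normal. Given any molecule $T$, we can choose $\varphi$ so that $u=0$ on $\spt T$ and $\varphi=1$ off a set of arbitrarily small measure. Then $\langle\N_E(F)-T,u\rangle\ge1/2$. Thus $\N_E(F)$ is not a limit of molecules. This applies, for instance, to the gradient and to the curl in $\R^3$.
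\end{rem}

\section{Image of the trace}\label{sec:image}

\subsection{Surjectivity}

Assume \eqref{SC}. The maximal minors of $A[\zeta]$ then have no common zero other than $0$. By the Nullstellensatz and Cramer's rule, there are $\ell>m$ and operators $\mathcal B_\alpha$ of order $\ell-m$ such that $\partial^\alpha u=\mathcal B_\alpha\A^*u$ whenever $|\alpha|=\ell$. Let $\mathcal N$ be the space of polynomials $P$ of degree less than $\ell$ with $\A^*P=0$. For a ball $B$, let $\Pi_B$ be the orthogonal projection of $\mathrm L^2(B;W)$ onto $\mathcal N$. The following Poincar\'e inequality goes back to \textsc{Smith} \cite{Smi}.

\begin{lem}\label{lem:poinc}
Assume \eqref{SC}. If $B$ has radius $r$ and $u\in X(2B)$, then $\|u-\Pi_Bu\|_{\mathrm L^\infty(B)}\le Cr^m\|\A^*u\|_{\mathrm L^\infty(2B)}$.
\end{lem}

\begin{proof}
We may assume that $r=1$ and that $f=\A^*u$ satisfies $|f|\le1$. Let $\Phi$ be a fundamental solution of the elliptic system $\A\A^*$, and put $v=\Phi*\A(\one_{2B}f)$. Since $\nabla^m\Phi$ is locally integrable, $|v|\le C$ on $2B$. For $|\alpha|=\ell$, the distribution $\partial^\alpha(u-v)=\mathcal B_\alpha f-\partial^\alpha v$ is annihilated by $\A\A^*$ in $2B$, and it has norm at most $C$ in $\mathrm W^{-\ell,2}(2B)$. By interior regularity it is bounded by $C$ on $B$.

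Hence $|u-P|\le C$ on $B$ for a polynomial $P$ of degree less than $\ell$. Testing $\A^*P=f-\A^*(u-P)$ against finitely many fixed test fields bounds the coefficients of $\A^*P$. So $P$ lies within distance $C$ of $\mathcal N$. As $\Pi_B$ is bounded on $\mathrm L^\infty(B)$, the lemma follows.
\end{proof}

We use it to define boundary values of maps in $X(U)$, by chaining balls as in \cite{Jon,GR}.

\begin{lem}\label{lem:bdry}
Assume \eqref{SC}, and let $U$ be locally uniform. There is a linear map $u\mapsto Ju$ from $X(U)$ to the jets on $\partial U$, which gives the Taylor polynomials when $u\in\D$, such that:
\begin{enumerate}
\item some $H$ is strongly $C\|u\|_{X(U)}$-compatible with $Ju$, where $C=C(\A,\eps,\delta)$;
\item each coefficient of $J_xu$ is a limit in $X(U)^*$ of functionals $u\mapsto\int_Uu\cdot g$ with $g\in\mathrm L^1(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\|u\|_{X(U)}\le1$, $d=\dist(\cdot,\partial U)$ and $t_0=\delta/8$. Constants may now depend on $\eps$ and $\delta$.

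\emph{Step 1} (Interior polynomials). Let $x\in\partial U$ and $0<t\le t_0$. Choose $a,b\in U$ with $|a-x|<t/4$ and $|a-b|=t$. The curve from Definition~\ref{def:unif} contains a point $a_{x,t}$ at distance $t/2$ from $a$. It satisfies $|a_{x,t}-x|\le t$ and $d(a_{x,t})\ge\eps t/2$. We let $P_{x,t}=\Pi_Bu$, where $B=B(a_{x,t},\eps t/4)$.

Suppose that
\begin{equation}\label{eq:adj}
x,x'\in\partial U,\qquad|x-x'|\le t,\qquad t/2\le t'\le t,
\end{equation}
and that $t\le t_0$. Then $a_{x,t}$ and $a_{x',t'}$ are joined by a curve of length at most $3t/\eps$ on which $d\ge\eps^2t/8$. So the two balls are linked by a chain of boundedly many balls $B'$ with $2B'\subset U$, such that their radii, and the inradii of consecutive intersections, are comparable to $t$. Lemma~\ref{lem:poinc} and the equivalence of norms on $\mathcal N$ give
\begin{equation}\label{eq:chain}
|\nabla^j(P_{x,t}-P_{x',t'})(y)|\le Ct^{m-j}\qquad\text{for }|y-x|\le t,\ j\ge0.
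\end{equation}
Also, since $|u|\le1$, all derivatives of $P_{x,t}$ at $x$ are bounded by $C$ when $t_0/2\le t\le t_0$.

\emph{Step 2} (The jet). We sum \eqref{eq:chain} over dyadic scales, with $x'=y=x$. For $j>m$ this gives $|\nabla^jP_{x,t}(x)|\le Ct^{m-j}$. For $j<m$ it shows that $\nabla^jP_{x,t}(x)$ converges as $t\to0$, with error at most $Ct^{m-j}$. We define $J_x=J_xu$ by these limits. Then $|J_x|_{x,1}\le C$, and (b) holds. If $u\in\D$, its Taylor polynomial of degree $m-1$ at $x$ lies in $\mathcal N$ and differs from $u$ by $O(t^m)$ on $B$, so it equals $J_x$.

\emph{Step 3} (Compatibility). Let $h(x,t)_x$ be the term of degree $m$ in the Taylor expansion of $P_{x,t}$ at $x$. Then $h(x,t)\in\K$, because $\A^*P_{x,t}=0$. By Step~2,
\[
|\nabla^j(P_{x,t}-J_x-h(x,t)_x)(y)|\le Ct^{m-j}\qquad\text{for }|y-x|\le t,\ j\le m.
\]
We use this for $(x,t)$ and for $(x',t')$ at $y=x'$, together with \eqref{eq:chain}. Under \eqref{eq:adj} we obtain
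\begin{equation}\label{eq:h}
|h(x,t)-h(x',t')|\le C,\qquad|J_{x'}-J_x-h(x,t)_x|_{x',t}\le C.
\end{equation}
If we put $h(x,t)=0$ for $t>t_0$, then \eqref{eq:h} holds under \eqref{eq:adj} for all $t>0$.

Any $z=(x,t)$ and $z'=(x',t')$ in $\partial U\times(0,\infty)$ can be connected by steps of type \eqref{eq:adj}, going up to the height $\max\{t,t',|x-x'|\}$ and down again. By \eqref{eq:hyp}, this gives $|h(z)-h(z')|\le C(1+\rho(z,z'))$. Lemma~\ref{lem:smooth}, with all $r_i=1$, provides a $C$-Lipschitz map $H$ with $|H-h|\le C$ on $\partial U\times(0,\infty)$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
Assume (a). Let $U$ be locally uniform and let $T$ be a molecule on $\partial U$. By Lemmas~\ref{lem:bdry}(a) and~\ref{lem:glue}(c), the functional $\Lambda(u)=\langle T,Ju\rangle$ has norm at most $C\|T\|$ on $X(U)$.

The map $u\mapsto(\A^*u,u)$ identifies $X(U)$ with a weakly${}^*$ closed subspace of $\mathrm L^\infty\times\mathrm L^\infty$. So the functionals induced by $\mathrm L^1\times\mathrm L^1$ form a closed subspace of $X(U)^*$, on which the norm is the quotient norm. This subspace contains $\Lambda$, by Lemma~\ref{lem:bdry}(b). Hence
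\[
\Lambda(u)=\int_U\A^*u\cdot F+u\cdot g\dd x,\qquad\|F\|_1+\|g\|_1\le C\|T\|.
\]
Taking $u\in\mathrm C^\infty_{\mathrm c}(U;W)$ gives $g=-\A F$, and taking $u\in\D$ then gives $\N_U(F)=T$. A general $T\in\AEA(\partial U)$ is a sum of molecules whose norms add up to at most $2\|T\|$, and we add the corresponding fields. This proves (b) and the final assertion.

Taking $U$ to be a ball shows that (b) implies (c).

Suppose that (a) fails, so $A[\zeta]^\top w=0$ for some non-zero complex $\zeta$ and $w$. Multiplying by $i$ if necessary, we may assume $\re\zeta\ne0$ and $\re w\ne0$. Let $U$ be bounded, open and non-empty, and let $x_0\in\partial U$ maximise $\re\zeta\cdot x$ on $\overline U$. The maps $u_k=\re(we^{k\zeta\cdot(x-x_0)})$ satisfy $\A^*u_k=0$, and they tend to $0$ boundedly and pointwise in $U$. Thus, after cutting them off away from $\overline U$, we have $\langle\N_U(F),u_k\rangle\to0$ for all $F\in\AM(U)$. Since $u_k(x_0)=\re w$, the load $(\re w)\delta_{x_0}$ is not a trace, and (c) fails.
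\end{proof}

\subsection{Stresses in the plane}

In the plane the rotation can be read off from two points, and the selection becomes explicit.

\begin{lem}\label{lem:three}
Let $S\subset\C$, and let $p_{xy}=p_{yx}\in\C$ be given for distinct $x,y\in S$. If $|p_{xy}-p_{xy'}|\le L(x,y,y')$ whenever $y,y'\ne x$, then
\[
|p_{xy}-p_{ab}|\le4+2\rho\big((x,|x-y|),(a,|a-b|)\big).
\]
\end{lem}

\begin{proof}
Write $\rho$ for the distance on the right, and assume $|x-y|\ge|a-b|$. Choose $c\in\{x,y\}$ with $|c-a|\ge|x-y|/2$. Since $|c-a|\le|x-a|+|x-y|$, \eqref{eq:hyp} shows that the ratios of $|c-a|$ to $|x-y|$ and to $|a-b|$ lie in $[1/2,2e^\rho]$. Now compare both $p_{xy}$ and $p_{ab}$ with $p_{ca}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Here $-\A^*u$ is the symmetric gradient, and $\K$ is $i\R$, acting on $\C$ by multiplication. Condition \eqref{eq:comp} reads $|u[x,y]-H(x,|x-y|)|\le\lambda$.

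(a) By Lemma~\ref{lem:ell}, every elementary load has norm at most $C$. Conversely, let $S\subset K$ be finite, and let $u\colon S\to\C$ be such that every elementary load on $S$ has absolute value at most $1$ on $u$. Assign the value $i\im u[x,y]$ to the point $(x,|x-y|)\in\HH$, and the value $0$ to the point $(x,1)$, for all distinct $x,y\in S$. By Lemma~\ref{lem:three} and the bound on the couples, these data satisfy the hypothesis of Lemma~\ref{lem:smooth} with $r_i=1$ and $\lambda\le C$. By the bounds on forces and bars, the resulting $H$ is strongly $C$-compatible with $u$.

Lemma~\ref{lem:glue}(c) now gives $|\langle T,u\rangle|\le C\|T\|$ for each molecule $T$ on $S$. By the bipolar theorem, $T$ is a linear combination of elementary loads on $S$ with $\sum|c_j|\le C\|T\|$. A general $T\in\AEA(K)$ is treated by writing it as a series of molecules. In particular $N=3$ is admissible.

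To see that $N=2$ is not, take $S=\{-\eps,0,\eps\}$, $u(\eps)=i\eps\log(1/\eps)$ and $u(0)=u(-\eps)=0$. The forces, bars and couples on $S$ stay bounded on $u$ as $\eps\to0$. So $|\langle T,u\rangle|\le C\|T\|$ for all $2$-molecules $T$ on $S$. But the hinge at $(0,\eps,-\eps)$, which is a trace on $\partial(\R^2\setminus S)$ of norm at most $C$, takes the value $\log(1/\eps)$.

(b) Quasidisks are locally uniform \cite{Jon}, so Theorem~\ref{thm:onto} applies to them. Conversely, suppose that $\N_U$ is surjective. By the open mapping theorem, \eqref{eq:trace} and mollification, there is $C_1\ge1$ with the following property:
\begin{equation}\label{eq:test}
\parbox{0.8\linewidth}{if $u$ is locally Lipschitz near $\overline U$, with $|u|\le1$ and $|\A^*u|\le1$ there, then every elementary load on $\partial U$ has absolute value at most $C_1$ on $u$.}
\end{equation}
Let $p,q\in\partial U$ be distinct, and put $R=2C_1|p-q|$ and $\kappa=2e^{2C_1}$. We show that if $|p-q|$ is small, one of the two arcs of $\partial U$ between $p$ and $q$ lies in $B(p,\kappa R)$. By the criterion of \textsc{Ahlfors} \cite{Ahl1}, $U$ is then a quasidisk.

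First, $p$ and $q$ lie in the same component $\Gamma$ of $\overline U\cap\overline B(p,R)$. Otherwise this set splits into disjoint compact sets $Z_1\ni p$ and $Z_2\ni q$. Define $u(x)=(R-|x-p|)_+\,(p-q)/|p-q|$ near $Z_1$, and $u=0$ near $Z_2$ and outside $\overline B(p,R)$. If $R\le1$ this contradicts \eqref{eq:test}, because $\re u[p,q]=2C_1$.

Now suppose that both arcs leave $B(p,\kappa R)$. Choose points $x_1,x_2$ on different arcs with $|x_i-p|=\kappa R$. Since $\overline U$ is homeomorphic to a closed disc, the continuum $\Gamma$ separates $x_1$ from $x_2$ in $\overline U$. Hence $\overline U\setminus B(p,2R)$ splits into disjoint compact sets $Z_1\ni x_1$ and $Z_2\ni x_2$. The function
\[
\phi(r)=\Big(2C_1-\Big|\log\frac r{\kappa R}\Big|\Big)_+
\]
vanishes for $r\le2R$ and for $r\ge\kappa^2R$. Define $u(x)=i\phi(|x-p|)(x-p)$ near $Z_1$, and $u=0$ near $Z_2$ and on $B(p,2R)$. Then $|\A^*u|\le\sup_rr|\phi'(r)|\le1$, and $|u|\le1$ if $R$ is small. The hinge at $(p,x_1,x_2)$ takes the value $2C_1$, which contradicts \eqref{eq:test}.
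\end{proof}

\subsection{Extension of \texorpdfstring{$\A$}{A}-measure fields}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We may assume $\varnothing\ne U\ne\R^n$. Clearly (c) implies (a).

Assume (a). Given a molecule $T$ on $\partial U$, let $T=\A G_0+g_0$ be optimal in \eqref{eq:HB}. In $U$ we have $\A G_0=-g_0$, so $\|G_0\|_{\AM(U)}\le\|T\|$. By the open mapping theorem, $G_0|_U$ has an extension $\tilde F\in\AM(\R^n)$ of norm at most $C(U)\|T\|$. Then $G=G_0-\tilde F$ and $g=g_0+\A\tilde F$ vanish in $U$, and they satisfy (b).

Assume (b), and let $S_Q$ and $M_Q$ be as in Theorem~\ref{thm:linear}. The space of molecules on $S_Q$ has bounded dimension. Applying (b) to an Auerbach basis of it, we find measures $G_Q(F)$ and $g_Q(F)$, supported in $\R^n\setminus U$ and linear in $F$, such that
\[
M_Q(F)=\A G_Q(F)+g_Q(F),\qquad|G_Q(F)|(\R^n)+|g_Q(F)|(\R^n)\le CC_0\|M_Q(F)\|.
\]
Put $\mathcal EF=\one_UF-\sum_QG_Q(F)$. Since $\A(\one_UF)=\one_U\A F+\sum_QM_Q(F)$, we get
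\[
\A(\mathcal EF)=\one_U\A F+\sum_Qg_Q(F).
\]
Hence $\mathcal E$ is a bounded linear extension operator.

For the last assertion, apply Theorem~\ref{thm:onto} on $U'=\R^n\setminus\overline U$. It gives $T=\A(\one_{U'}F')-\one_{U'}\A F'$ with $F'$ and $\A F'$ in $\mathrm L^1(U')$. So (b) holds with $G,g\in\mathrm L^1$.
\end{proof}

\subsection{The case of determined systems}

\begin{proof}[Proof of Theorem~\ref{thm:berg}]
Now $A[\xi]$ is invertible for $\xi\ne0$, so the Fourier transform shows that $\A$ is injective on finite measures on $\R^n$. We may therefore assume $\varnothing\ne U\ne\R^n$. Take $K=\partial U$. For $Q\subset U$ and \emph{any} $F\in\mathrm L^1(U;V)$, define a molecule on $S_Q$ by
\[
\langle M^0_Q(F),u\rangle=\int_Q\A^*\W_0u\cdot F\dd x,\qquad u\in\D.
\]
By Proposition~\ref{prop:whitney}(b), this is at most $C\|\A^*u\|_\infty\|F\|_{\mathrm L^1(Q)}$. By the Hahn-Banach theorem, $M_Q^0(F)=\A G_Q(F)$ for a measure $G_Q(F)$ of mass at most $C\|F\|_{\mathrm L^1(Q)}$. This measure is unique, and hence linear in $F$. If $\Phi$ is a fundamental solution of $\A$, then $G_Q(F)-\Phi*M^0_Q(F)$ is smooth. The derivatives of $\Phi$ of order less than $m$ are locally integrable, so $G_Q(F)\in\mathrm L^1(\R^n;V)$.

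Let $F\in\mathrm B^1(U)$ and $u\in\D$. As in the proof of Theorem~\ref{thm:linear}, Lemma~\ref{lem:cut} gives $\int_U\A^*(u-\W_0u)\cdot F\dd x=0$. This means that $\A(\one_UF)=\sum_QM_Q^0(F)$, and so $\one_UF=\sum_QG_Q(F)$ by injectivity. The ranges of the maps $G_Q$ have bounded dimension. Expanding in an Auerbach basis of each range gives the $G_j$ and $c_j$.

Each $G_j|_U$ lies in $\mathrm B^1(U)$, so $F\mapsto\sum_jc_j(F)G_j|_U$ is the required projection. The identity of $\mathrm B^1(U)$ factors through $\ell^1$, so $\mathrm B^1(U)$ is isomorphic to a complemented subspace of $\ell^1$. By a theorem of \textsc{Pe\l czy\'nski} \cite{Pel}, such a subspace is finite-dimensional or isomorphic to $\ell^1$.
\end{proof}

\begin{cor}\label{cor:bers}
There is an absolute constant $C$ with the following property. Every integrable holomorphic function $q$ on an open set $U\subset\C$ satisfies $\one_Uq=\sum_jq_j$, where each $q_j$ is a rational function with three simple poles, all on $\partial U$, and $\sum_j\|q_j\|_{\mathrm L^1(\C)}\le C\|q\|_{\mathrm L^1(U)}$.
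\end{cor}

\begin{proof}
By Theorem~\ref{thm:berg} for $\bar\partial$, it suffices to decompose a rational function $q\in\mathrm L^1(\C)$ with simple poles in a finite set $S\subset\partial U$. Such a function is $O(|\zeta|^{-3})$ at infinity, and it is determined by the functional $T_q(u)=\sum_{x\in S}\Res(q,x)u(x)$. For distinct $x,y,y'\in S$, the function
\[
\frac{y-y'}{(\zeta-x)(\zeta-y)(\zeta-y')}
\]
corresponds to the functional $u[x,y]-u[x,y']$. By direct integration, its $\mathrm L^1$-norm is at most $CL(x,y,y')$. By the bipolar theorem, it is therefore enough to show that $|T_q(u)|\le C\|q\|_1$ whenever $|u[x,y]-u[x,y']|\le L(x,y,y')$ on $S$.

We use \S\ref{sec:whitney} with $\A^*=\bar\partial$, so that $\K=\C$. Lemmas~\ref{lem:three} and~\ref{lem:smooth} give a map $H$ which is $C$-compatible with $u$. By Lemma~\ref{lem:glue}, $v_0$ is a continuous extension of $u$ with $|\bar\partial v_0|\le C$. By \eqref{eq:v}, it is $O(|\zeta|\log|\zeta|)$ at infinity. Green's formula now gives $\pi|T_q(u)|=|\int_\C q\,\bar\partial v_0|\le C\|q\|_1$.
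\end{proof}

\appendix

\section{Proof of the selection lemmas}\label{sec:app}

The first proof follows the partition of unity method of \textsc{Lang \& Schlichenmaier} \cite{LS}. The second follows the induction on dimension of \textsc{Shvartsman} \cite{Shv2}. If $I$ is empty we take $H=0$. Throughout, we write $s_{ij}=r_i+r_j+\rho(z_i,z_j)$.

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
For $s\ge1$, partition $\HH$ into the \emph{$s$-bricks} $R\times[e^{ks},e^{(k+1)s})$, where $k\in\mathbb Z$ and $R$ runs through a grid of half-open cubes of side $e^{(k+3)s}$. Moving up to the height $e^{(k+3)s}$ shows that each brick has diameter at most $6s+\sqrt n$. By \eqref{eq:hyp}, the ball of radius $s$ about $(x,t)$ lies in $\overline B(x,te^s)\times[te^{-s},te^s]$. It therefore meets at most three layers. In each of them the cubes have side greater than $te^s$, so the ball meets at most $3^{n+1}$ bricks.

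The function $\tau(z)=\inf_i(r_i+\rho(z,z_i))$ is $1$-Lipschitz and at least $1$. Consider the non-empty sets $Z=B\cap\{s\le\tau<2s\}$, where $s\in\{1,2,4,\dots\}$ and $B$ is an $s$-brick. For each of them, choose $i(Z)\in I$ with $r_{i(Z)}+\rho(z_{i(Z)},Z)<2s$, and put $g_Z=(s/2-\rho(\cdot,Z))_+$. If $g_Z(z)>0$, then
\begin{equation}\label{eq:near}
s/2<\tau(z)<5s/2,\qquad r_{i(Z)}+\rho(z_{i(Z)},z)\le C\tau(z).
\end{equation}
Hence at most $3^{n+2}$ of the $g_Z$ are non-zero at any point. Also $\sum_Zg_Z\ge\tau/4$. The functions $\varphi_Z=g_Z/\sum_{Z'}g_{Z'}$ therefore satisfy $\sum_Z|\varphi_Z(z)-\varphi_Z(z')|\le C\rho(z,z')/\tau(z)$.

Set $H_p=\sum_Z\varphi_Zp_{i(Z)}$, and let $p$ satisfy the hypothesis. If $\rho(z,z')\le1$, then by \eqref{eq:near} the values $p_{i(Z)}$ which contribute at $z$ or at $z'$ are within $C\lambda\tau(z)$ of each other. So $|H_p(z)-H_p(z')|\le C\lambda\rho(z,z')$. Since $\HH$ is geodesic, $\Lip(H_p)\le C\lambda$. Finally $\tau(z_i)\le r_i$, so the values which contribute at $z_i$ are within $C\lambda r_i$ of $p_i$.
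\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:select}]
By a \emph{system of rank $c$} we mean a family of conditions
\[
|\pi_iH(z_i)-b_i|\le\lambda r_i,\qquad i\in I,
\]
where $\pi_i$ is an orthogonal projection of $\K$ of rank $c$, $r_i\ge1$, and the datum $b_i$ lies in the range of $\pi_i$. A $\lambda$-solution is a $\lambda$-Lipschitz map satisfying these conditions.

In Lemma~\ref{lem:select}, the conditions with $v_i=0$ do not involve $H$ and can be discarded. The others form a system of rank one, with $r_i=1/|v_i|$ and $b_i=a_iv_i/|v_i|^2$. We prove the conclusion of the lemma for systems of every rank, by downward induction on $c$.

If $c=\dim\K$, the existence of a $\lambda$-solution implies $|b_i-b_j|\le\lambda s_{ij}$, and Lemma~\ref{lem:smooth} applies. Now let $c<\dim\K$.

\emph{Step 1} (A system of rank $c+1$). For $i,j\in I$ take a singular value decomposition
\[
\pi_j(1-\pi_i)h=\sum_k\sigma_k(e_k\cdot h)f_k,\qquad1\ge\sigma_1\ge\sigma_2\ge\dots>0.
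\]
Here the $e_k\in\ker\pi_i$ are orthonormal, and so are the $f_k$. The sum is empty exactly when $\pi_i=\pi_j$. Put $b_{ij}=b_j-\pi_jb_i$. To each triple $(i,j,k)$ we attach the condition
\begin{equation}\label{eq:new}
\big|(\pi_i+e_k\otimes e_k)H(z_i)-b_i-\sigma_k^{-1}(f_k\cdot b_{ij})e_k\big|\le2\lambda s_{ij}/\sigma_k.
\end{equation}
This is a system of rank $c+1$, and each of its data is a linear function of two of the old data. If $H$ is a $\lambda$-solution of the old system, then
\begin{equation}\label{eq:old}
|\pi_j(1-\pi_i)H(z_i)-b_{ij}|\le|\pi_jH(z_i)-b_j|+|\pi_iH(z_i)-b_i|\le\lambda s_{ij}.
\end{equation}
Taking the component along $f_k$, we see that $H$ also satisfies \eqref{eq:new}.

Let $H'$ be the map that the induction hypothesis assigns to the new system. Put
\[
p_i=b_i+(1-\pi_i)H'(z_i),
\]
and let $H_p$ be given by Lemma~\ref{lem:smooth}. The map $b\mapsto H_p$ is linear and has bounded depth.

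\emph{Step 2} (The estimate). Suppose that the old system has a $\lambda$-solution, so that $H'$ is a $C\lambda$-solution of \eqref{eq:new}. With $h=H'(z_i)$ we have
\[
p_i-p_j=\big[\pi_j(1-\pi_i)h-b_{ij}\big]+(1-\pi_j)(b_i-\pi_ih)+(1-\pi_j)\big(h-H'(z_j)\big).
\]
We claim that each of the three terms is at most $C\lambda s_{ij}$.

In the first term, the components along the $f_k$ are controlled by \eqref{eq:new}. The component orthogonal to all $f_k$ does not depend on $h$, so it is controlled by \eqref{eq:old}.

The second term vanishes if $\pi_i=\pi_j$. Otherwise, $b_i-\pi_ih$ lies in the range of $\pi_i$, and it has norm at most $C\lambda s_{ij}/\sigma_1$ by \eqref{eq:new}. Since $\pi_i$ and $\pi_j$ have the same rank, $\|(1-\pi_j)\pi_i\|=\|(1-\pi_i)\pi_j\|=\sigma_1$, both being the sine of the largest principal angle. This gives the bound.

The third term is at most $C\lambda\rho(z_i,z_j)$, which proves the claim.

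Lemma~\ref{lem:smooth} now gives $\Lip(H_p)\le C\lambda$ and $|\pi_iH_p(z_i)-b_i|=|\pi_i(H_p(z_i)-p_i)|\le C\lambda r_i$. This completes the induction.
\end{proof}

\begin{thebibliography}{BDG20}
\bibitem[Ahl63]{Ahl1} L.~V. Ahlfors, \emph{Quasiconformal reflections}, Acta Math. 109 (1963).
\bibitem[Ahl64]{Ahl2} L.~V. Ahlfors, \emph{Finitely generated Kleinian groups}, Amer. J. Math. 86 (1964).
\bibitem[Ber65]{Ber} L. Bers, \emph{An approximation theorem}, J. Analyse Math. 14 (1965).
\bibitem[BGS08]{BGS} G. Bouchitt\'e, W. Gangbo and P. Seppecher, \emph{Michell trusses and lines of principal action}, Math. Models Methods Appl. Sci. 18 (2008).
\bibitem[BDG20]{BDG} D. Breit, L. Diening and F. Gmeineder, \emph{On the trace operator for functions of bounded $\mathbb A$-variation}, Anal. PDE 13 (2020).
\bibitem[BS97]{BS1} Yu. Brudnyi and P. Shvartsman, \emph{The Whitney problem of existence of a linear extension operator}, J. Geom. Anal. 7 (1997).
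\bibitem[BS98]{BS2} Yu. Brudnyi and P. Shvartsman, \emph{The trace of jet space $J^k\Lambda^\omega$ to an arbitrary closed subset of $\R^n$}, Trans. Amer. Math. Soc. 350 (1998).
\bibitem[CF03]{CF} G.-Q. Chen and H. Frid, \emph{Extended divergence-measure fields and the Euler equations for gas dynamics}, Comm. Math. Phys. 236 (2003).
\bibitem[CIT25]{CIT} G.-Q. Chen, C. Irving and M. Torres, \emph{Extended divergence-measure fields, the Gauss-Green formula and Cauchy fluxes}, Arch. Ration. Mech. Anal. 249 (2025).
\bibitem[CR80]{CR} R.~R. Coifman and R. Rochberg, \emph{Representation theorems for holomorphic and harmonic functions in $L^p$}, Ast\'erisque 77 (1980).
\bibitem[CKK17]{CKK} M. C\'uth, O.~F.~K. Kalenda and P. Kaplick\'y, \emph{Isometric representation of Lipschitz-free spaces over convex domains in finite-dimensional spaces}, Mathematika 63 (2017).
\bibitem[Fle06]{Fle} A. Fletcher, \emph{Local rigidity of infinite-dimensional Teichm\"uller spaces}, J. London Math. Soc. 74 (2006).
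\bibitem[GR19]{GR} F. Gmeineder and B. Rai\c{t}\u{a}, \emph{Embeddings for $\mathbb A$-weakly differentiable functions on domains}, J. Funct. Anal. 277 (2019).
\bibitem[GS24]{GS} F. Gmeineder and S. Schiffer, \emph{Extensions of divergence-free fields in $\mathrm L^1$-based function spaces}, arXiv:2408.04513.
\bibitem[Irv25]{Irv} C. Irving, \emph{On the normal trace space of extended divergence-measure fields}, arXiv:2503.09536.
\bibitem[Jon81]{Jon} P.~W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. 147 (1981).
\bibitem[LS05]{LS} U. Lang and T. Schlichenmaier, \emph{Nagata dimension, quasisymmetric embeddings, and Lipschitz extensions}, Int. Math. Res. Not. (2005).
\bibitem[Pe\l60]{Pel} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. 19 (1960).
\bibitem[Sak82]{Sak} M. Sakai, \emph{Quadrature Domains}, Lecture Notes in Math. 934, Springer, 1982.
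\bibitem[Shv87]{Shv1} P. Shvartsman, \emph{On the traces of functions of the Zygmund class}, Siberian Math. J. 28 (1987).
\bibitem[Shv01]{Shv2} P. Shvartsman, \emph{On Lipschitz selections of affine-set valued mappings}, Geom. Funct. Anal. 11 (2001).
\bibitem[\v Sil09]{Sil} M. \v Silhav\'y, \emph{The divergence theorem for divergence measure vectorfields on sets with fractal boundaries}, Math. Mech. Solids 14 (2009).
\bibitem[Smi70]{Smi} K.~T. Smith, \emph{Formulas to represent functions by their derivatives}, Math. Ann. 188 (1970).
\bibitem[Ste70]{Ste} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
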